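\documentclass{article}

\usepackage{geometry}
\usepackage{amsthm, amsmath, amssymb, mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\was}{\mathcal{W}_2}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diff}{\,\mathrm{d}}

\title{A short proof of the quasi-regularity of\\ Wasserstein barycenters on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Bertrand and Ma: if a probability measure $\mathbb{P}$ on the quadratic Wasserstein space of a possibly infinite metric graph charges the absolutely continuous measures, then every barycenter of $\mathbb{P}$ is absolutely continuous away from the vertices. The proof consists of one explicit perturbation of the barycenter, followed by Fatou's lemma. It uses no measurable selection and does not rely on the corresponding theorem for the real line.
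\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the regularity of Wasserstein barycenters when the base space is a metric graph $(G,d)$, that is, a union of at most countably many compact intervals glued at their ends. Regularity refers to the length measure $\Hm$ of $G$. The exact assumptions are listed in Section~\ref{sec-preli}.

Write $\was(G)$ for the set of Borel probability measures on $G$ with finite second moment, and $\was^{ac}(G)$ for the subset of those that are absolutely continuous with respect to $\Hm$. The Wasserstein distance is given by
\[
d_W(\mu,\nu)^2:=\inf \E\, d(X,Y)^2,
\]
where $(X,Y)$ ranges over the pairs of random points with laws $\mu$ and $\nu$. A \emph{barycenter} of $\mathbb{P}\in\was(\was(G))$ is a minimiser over $\was(G)$ of
\[
\mu\longmapsto\int_{\was(G)} d_W(\mu,\nu)^2\diff\mathbb{P}(\nu).
\]
Minimisers exist \cite{LGL}, and on a graph there may be several \cite{BM}.

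Absolute continuity of barycenters was established by Agueh and Carlier \cite{AC} for finitely many measures on Euclidean space. Kim and Pass \cite{KP} then treated compact Riemannian manifolds, Jiang \cite{Jiang} Alexandrov spaces, and Ma \cite{Ma} complete manifolds with a lower Ricci bound. Han, Liu and Zhu \cite{HLZ} obtained it on RCD spaces, under entropy assumptions, from a Jensen inequality.

Graphs behave differently. On a tripod, three absolutely continuous measures placed far out on the three branches can have the Dirac mass at the centre as their barycenter \cite{MaPhD,BM}, and Jensen's inequality for the entropy fails even up to an additive constant \cite{HL}. Bertrand and Ma showed that atoms at vertices are the only possible singularities.

\begin{thm}[Bertrand--Ma {\cite[Theorem 1.1]{BM}}]\label{thm-main}
Let $G$ be a metric graph, let $\mathbb{P}\in\was(\was(G))$ satisfy $\mathbb{P}(\was^{ac}(G))>0$, and let $\mu$ be any barycenter of $\mathbb{P}$. Then $\mu$ is absolutely continuous with respect to $\Hm$ on the interior of every edge. In particular, the singular part of $\mu$ is a weighted sum of Dirac masses at vertices.
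\end{thm}

\begin{rmk}
The case of trees goes back to Ma's thesis \cite{MaPhD}.
\end{rmk}

The proof in \cite{BM}, the only one we know of, is a reduction to the real line. It selects optimal dynamical plans measurably, localises to an edge by a restriction property of barycenters, and builds a branched covering $\was(G)\to\was(\R)$. It then identifies the image of the barycenter through quantile functions, and concludes by applying the main theorem of \cite{Ma} on $\R$.

Our proof needs none of these steps. Suppose that $\mu$ charges a compact null set inside an edge. We cut this set into pieces of diameter at most $r$ and replace the mass of each piece by two equal atoms, at distance $2r$ on either side of its mean. This raises the squared distance to any measure $\nu$ by at most $4r^2$. If $\nu$ is absolutely continuous, it lowers the squared distance by much more than $r^2$. Fatou's lemma then shows that $\mu$ is not a barycenter. Optimal plans are chosen for one $\nu$ at a time and are never integrated against $\mathbb{P}$, so no selection theorem is involved.

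Several ideas come from earlier work. The three maps of Lemma~\ref{lem-unfold} are essentially those from which the covering of \cite{BM} is built; we prove the two facts we need about them. Comparing a barycenter with a spread-out version of itself, through an inequality valid for each $\nu$, is the strategy of \cite{HLZ}. There the spreading is done by the heat flow, and our two atoms can be seen as a local, discrete substitute for it. The coupling in Lemma~\ref{lem-split} is the classical monotone one. Finally, the proof of Proposition~\ref{prop-comp} ends with the usual volume argument for lower bounds in quantization theory \cite{GL}.

\medskip

\noindent\textbf{Organisation of the paper:} Section~\ref{sec-preli} fixes the setting and describes the distance from a point of an edge. In Section~\ref{sec-split} we construct the perturbed measures and deduce Theorem~\ref{thm-main}.

\section{Preliminaries}\label{sec-preli}

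\subsection{Metric (measure) graphs}

The setting is that of \cite{BM}.

\begin{defn}[Metric graph]
Take a connected simple graph with at most countably many vertices, all of finite positive degree, and give its edges lengths that are bounded below by a positive constant. Identify an edge $e$ of length $\ell$ with $[0,\ell]$, and write $e_0,e_1$ for its ends and $\mathring{e}=(0,\ell)$ for its interior. The \emph{metric graph} $G$ is obtained by gluing these intervals at their common vertices. The distance $d(x,y)$ is the infimum of the lengths of the paths from $x$ to $y$. The measure $\Hm$ is the Lebesgue measure $\Leb$ on each edge; it coincides with the one-dimensional Hausdorff measure of $G$.
\end{defn}

A bounded subset of $G$ meets finitely many edges, so closed balls are compact and $G$ is a Polish space. The next lemma contains all the geometry we use. The edge in it need not be a shortest path between its ends.

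\begin{lem}\label{lem-unfold}
Given an edge $e=[0,\ell]$, define Borel maps $h_0,h_1,h_2:G\to\R$ by
\[
h_0(y):=-d(e_0,y),\qquad h_1(y):=\ell+d(e_1,y),\qquad
h_2(y):=\begin{cases} y&\text{if } y\in e,\\ h_0(y)&\text{otherwise.}\end{cases}
\]
\begin{enumerate}
\item For all $z\in e$ and $y\in G$, we have $d(z,y)=\min_i|z-h_i(y)|$.
\item If $\nu\in\was^{ac}(G)$, then $(h_i)_\sharp\nu\ll\Leb$ for $i=0,1,2$.
\end{enumerate}
\end{lem}

\begin{proof}
1. A path from $z$ to $y$ either runs along $e$ to $e_0$ and continues from there, or does the same with $e_1$, or stays in $e$ (which requires $y\in e$). The infima of the lengths in these three cases are $z+d(e_0,y)$, $\ell-z+d(e_1,y)$ and $|z-y|$. These are the numbers $|z-h_i(y)|$.

2. Let $N\subset\R$ be a null Borel set, $v$ a vertex and $f$ an edge. By Item 1 applied to $f$, there are constants $c_0,c_1,c_2$ such that $d(t,v)=\min_i|t-c_i|$ for all $t\in f$. Thus $\{t\in f: d(t,v)\in N\}$ is covered by the six null sets $c_i\pm N$. There are at most countably many edges, so $\Hm(\{y: d(v,y)\in N\})=0$. It follows that $h_0$ and $h_1$ pull null sets back to $\Hm$-null sets. So does $h_2$, because $h_2^{-1}(N)\subset(e\cap N)\cup h_0^{-1}(N)$.
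\end{proof}

\subsection{Wasserstein spaces}

We use two basic facts of optimal transport on a Polish space \cite[Theorem 4.1 and Chapter 6]{Villani}: the infimum defining $d_W$ is attained, and $d_W$ is a distance. By the triangle inequality, for $\mu\in\was(G)$ and $\mathbb{P}\in\was(\was(G))$, the function $\nu\mapsto d_W(\mu,\nu)^2$ is continuous and $\mathbb{P}$-integrable.

Couplings are written as pairs of random variables. To avoid confusion with $\mathbb{P}$, the underlying probability is denoted by $\Pr$, and $\E[F;A]$ means $\E[F\mathbf{1}_A]$. We always assume that the probability space also carries a uniform variable $U\in[0,1]$, independent of the given variables; it only serves to break ties.

\section{Splitting \& quasi-regularity}\label{sec-split}

\subsection{A family of competitors}

Theorem~\ref{thm-main} will follow from the statement below, in which $\mathbb{P}$ does not appear.

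\begin{prop}\label{prop-comp}
Let $\mu\in\was(G)$, let $e$ be an edge, and let $K\subset\mathring{e}$ be a compact set with $\Leb(K)=0<\mu(K)$. Then there are measures $\mu_r\in\was(G)$, defined for all small $r>0$, such that the functions
\[
D_r(\nu):=4+\frac{d_W(\mu,\nu)^2-d_W(\mu_r,\nu)^2}{r^2}
\]
have the following properties:
\begin{enumerate}
\item $D_r(\nu)\geq0$ for every $\nu\in\was(G)$;
\item $D_r(\nu)\to\infty$ as $r\to0$, for every $\nu\in\was^{ac}(G)$.
\end{enumerate}
\end{prop}

We begin with a computation on the line, which will be applied to each piece of $K$.

\begin{lem}[Splitting at a median]\label{lem-split}
Let $X$ be a random variable with mean $b$ and with values in an interval of length $r$. Let $T$ be a square-integrable real random variable with median $m$. Then there is a random variable $Z$, equal to each of $b-2r$ and $b+2r$ with probability $1/2$, such that
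\[
\E\big[(Z-T)^2-(X-T)^2\big]\leq 4r^2-2r\,\E|T-m|.
\]
\end{lem}

\begin{proof}
Since $\Pr(T>m)\leq1/2\leq\Pr(T\geq m)$, the event $\{T>m\}\cup\{T=m,\ U\leq t\}$ has probability $1/2$ for some $t\in[0,1]$. Set $Z:=b+2r$ on this event and $Z:=b-2r$ on its complement. As $|X-b|\leq r$,
\[
(Z-X)(T-m)=2r|T-m|+(b-X)(T-m)\geq r|T-m|.
\]
Expanding the squares and using $\E Z=\E X$, we get
\[
\E\big[(Z-T)^2-(X-T)^2\big]=\Var Z-\Var X-2\,\E\big[(Z-X)(T-m)\big]\leq4r^2-2r\,\E|T-m|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-comp}]
Identify $e$ with $[0,\ell]$ and take $r>0$ so small that $K\subset[2r,\ell-2r]$. Let $K_1,\dots,K_n$ be those of the sets $K\cap[kr,(k+1)r)$, $k\in\mathbb{Z}$, that have positive $\mu$-measure; here $n$ depends on $r$. The $n$ corresponding intervals are disjoint and contained in $K+[-r,r]$. Since $K$ is compact,
\begin{equation}\label{eq-few}
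nr\leq\Leb\big(K+[-r,r]\big)\longrightarrow\Leb(K)=0\qquad\text{as } r\to0.
\end{equation}
Let $b_j:=\mu(K_j)^{-1}\int_{K_j}x\diff\mu(x)$. The points $b_j\pm2r$ lie in $e$, so we may define
\[
\mu_r:=\mu|_{G\setminus K}+\sum_{j=1}^n\frac{\mu(K_j)}{2}\big(\delta_{b_j-2r}+\delta_{b_j+2r}\big)\in\was(G).
\]

1. Fix $\nu\in\was(G)$ and an optimal coupling $(X,Y)$ of $\mu$ and $\nu$. On the event $\{X\in K\}$, set $T:=h_i(Y)$, where $i$ is the first index that minimises $|X-h_i(Y)|$. On this event, Item 1 of Lemma~\ref{lem-unfold} gives
\begin{equation}\label{eq-T}
d(X,Y)=|X-T|\qquad\text{and}\qquad d(z,Y)\leq|z-T|\quad\text{for all } z\in e.
\end{equation}
In particular $|T|\leq\ell+d(X,Y)$, so $T$ is square-integrable.

Apply Lemma~\ref{lem-split} conditionally on each event $\{X\in K_j\}$, with $m_j$ a conditional median of $T$. This defines $Z$ on these events, and we put $Z:=X$ elsewhere. The law of $Z$ is $\mu_r$. By \eqref{eq-T} and the lemma,
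\begin{align*}
d_W(\mu_r,\nu)^2-d_W(\mu,\nu)^2
&\leq\E\big[d(Z,Y)^2-d(X,Y)^2\big]\\
&\leq\sum_{j=1}^n\E\big[(Z-T)^2-(X-T)^2;\,X\in K_j\big]\\
&\leq4r^2-2r\sum_{j=1}^n\E\big[|T-m_j|;\,X\in K_j\big].
\end{align*}
In other words,
\begin{equation}\label{eq-gain}
D_r(\nu)\geq\frac2r\sum_{j=1}^n\E\big[|T-m_j|;\,X\in K_j\big]\geq0.
\end{equation}

2. Assume now that $\nu\in\was^{ac}(G)$. The finite measure $\rho:=\sum_{i=0}^2(h_i)_\sharp\nu$ does not depend on $r$, and it is absolutely continuous by Item 2 of Lemma~\ref{lem-unfold}. Fix $L>0$ and let
\[
A_r:=\bigcup_{j=1}^n[m_j-Lr,\,m_j+Lr].
\]
By \eqref{eq-few}, $\Leb(A_r)\leq2Lnr\to0$, and therefore $\rho(A_r)\to0$. Since $T$ is always one of the $h_i(Y)$, we have $\Pr(X\in K,\ T\in A_r)\leq\rho(A_r)$. Hence \eqref{eq-gain} yields
\[
D_r(\nu)\geq2L\Pr(X\in K,\ T\notin A_r)\geq2L\big(\mu(K)-\rho(A_r)\big).
\]
Thus $\liminf_{r\to0}D_r(\nu)\geq2L\mu(K)$. As $\mu(K)>0$ and $L$ is arbitrary, $D_r(\nu)\to\infty$.
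\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that the barycenter $\mu$ is not absolutely continuous on the interior of some edge $e$. By inner regularity, there is a compact set $K\subset\mathring{e}$ with $\Leb(K)=0<\mu(K)$. The functions $D_r$ of Proposition~\ref{prop-comp} are continuous and nonnegative, and the minimality of $\mu$ gives $\int D_r\diff\mathbb{P}\leq4$. By Fatou's lemma,
\[
\int_{\was(G)}\liminf_{k\to\infty}D_{1/k}(\nu)\diff\mathbb{P}(\nu)\leq4.
\]
But the integrand is infinite on $\was^{ac}(G)$, and $\mathbb{P}(\was^{ac}(G))>0$. This contradiction proves the first assertion.

There are at most countably many edges, so the singular part of $\mu$ is concentrated on the set of vertices. This set is at most countable, and the second assertion follows.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

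\bibitem{AC}
{\sc M.~Agueh and G.~Carlier}, {\em Barycenters in the Wasserstein space}, SIAM J. Math. Anal., 43 (2011), pp.~904--924.

\bibitem{BM}
{\sc J.~Bertrand and J.~Ma}, {\em Wasserstein barycenters on metric graphs}, arXiv:2604.17924 (2026).

\bibitem{GL}
{\sc S.~Graf and H.~Luschgy}, {\em Foundations of quantization for probability distributions}, vol.~1730 of Lecture Notes in Mathematics, Springer, 2000.

\bibitem{HL}
{\sc B.-X. Han and D.-Y. Liu}, {\em On the geometry of Wasserstein barycenters II: Riemannian rigidity, essential non-branching, and Finsler models}, arXiv:2609.19564 (2026).

\bibitem{HLZ}
{\sc B.-X. Han, D.-Y. Liu, and Z.-N. Zhu}, {\em On the geometry of Wasserstein barycenter I}, arXiv:2412.01190 (2024).

\bibitem{Jiang}
{\sc Y.~Jiang}, {\em Absolute continuity of Wasserstein barycenters over Alexandrov spaces}, Canad. J. Math., 69 (2017), pp.~1087--1108.

\bibitem{KP}
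{\sc Y.-H. Kim and B.~Pass}, {\em Wasserstein barycenters over Riemannian manifolds}, Adv. Math., 307 (2017), pp.~640--683.

\bibitem{LGL}
{\sc T.~Le~Gouic and J.-M. Loubes}, {\em Existence and consistency of Wasserstein barycenters}, Probab. Theory Related Fields, 168 (2017), pp.~901--917.

\bibitem{MaPhD}
{\sc J.~Ma}, {\em R\'egularit\'e des barycentres de Wasserstein}, PhD thesis, Universit\'e de Toulouse, 2025.

\bibitem{Ma}
{\sc J.~Ma}, {\em Absolute continuity of Wasserstein barycenters on manifolds with a lower Ricci curvature bound}, Calc. Var. Partial Differential Equations, 65 (2026), Paper No.~9.

\bibitem{Villani}
{\sc C.~Villani}, {\em Optimal transport: old and new}, vol.~338 of Grundlehren der mathematischen Wissenschaften, Springer, 2009.

\end{thebibliography}

\end{document}
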